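\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Generic blow-up for a bipolar Euler--Poisson system]{Generic finite-time blow-up for a bipolar Euler--Poisson system with one pressureless and undamped fluid}
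\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional bipolar Euler--Poisson system in which one fluid has neither pressure nor friction. Choi, Tang and Zou proved that small smooth perturbations of the constant state are global when this fluid is irrotational. We show that without this assumption the typical solution breaks down: in every Sobolev space $H^N$, $N\ge10$, the data, small or large, that launch a global solution form a nowhere dense set. In particular, there are open sets of arbitrarily small data for which the density of the pressureless fluid blows up like $(T^*-t)^{-1}$. The shortest lifespan for data of size $\eta$ is $\eta^{-1-o(1)}$. The singularity is produced by a short wave amplified by a weak vortex column, and is reached through a collapse estimate that requires no symmetry.
\end{abstract}

\maketitle
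\tableofcontents

\section{Introduction}

\subsection{The model and the role of vorticity}
Two oppositely charged fluids in $\R^3$, the first of them cold and frictionless, are described by
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\qquad \p_t(\rho u)+\dv(\rho u\otimes u)=\rho\nabla\Phi,\\
&\p_tn+\dv(nv)=0,\qquad \p_t(nv)+\dv(nv\otimes v)+\nabla n^\gamma=-n\nabla\Phi-\nu nv,\\
&\Delta\Phi=\rho-n,
\end{aligned}\right.
\end{equation}
where $\gamma>1$, $\nu\ge0$, and $(\rho,u,n,v)\to(1,0,1,0)$ at infinity.

For $\nu=1$, Choi, Tang and Zou \cite{CTZ} showed that the electric field passes enough dissipation from the second fluid to the first to make small smooth solutions global, provided that $\curl u_0=0$. They observed that nothing in the linearized system damps $\curl u$. This explains why the assumption is needed for decay. It leaves open whether the assumption is needed for global regularity, and hence whether their theorem describes the typical small perturbation or an exceptional one. We show that it describes an exceptional one.

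\subsection{Related results}
If both fluids have pressure and friction, small solutions are global with no condition on the vorticity \cite{AJ}. Without friction, global small solutions are known in the irrotational class: see \cite{Guo} for electrons, \cite{GP} for ions, \cite{GIP} for two fluids, and \cite{EJW} for cold ions with Boltzmann electrons. For small rotational data, Ionescu and Lie \cite{IL} and Sun \cite{Sun} proved lower bounds on the lifespan of Euler--Maxwell systems, of the order of the inverse size of the vorticity. These bounds do not say whether breakdown occurs.

For pressureless Euler--Poisson equations, blow-up is well understood in one dimension and in radial symmetry \cite{ELT,BKK}. On a frozen background, small radial oscillations break \cite{Daw,Roz}. That model has neither dispersion nor dissipation. Small smooth radial data for \eqref{EP} with $\nu=1$ are covered by \cite{CTZ} and do not break.

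Smooth blow-up for the incompressible Euler equations was obtained recently \cite{OAI,Zh,ABC}, following a program of C\'ordoba and Mart\'inez-Zoroa \cite{CM}. Those constructions use an infinite cascade of localized oscillations, each amplified by the preceding flow. Our construction shares the idea of amplifying a localized oscillation, but does not use their results. We need a single oscillation, and the singularity, which is a collapse of the density, persists under all small perturbations.

\subsection{Main result}
Introduce the sound speed, its normalized perturbation, the enthalpy and the field:
\[
c=\sqrt{\gamma n^{\gamma-1}},\qquad a=\frac{2(c-\sqrt\gamma)}{\gamma-1},\qquad q=\frac{c^2-\gamma}{\gamma-1},\qquad E=\nabla\Phi .
\]
The unknown is $W=(u,E,a,v)$, and the densities are recovered by $n=n(a)$ and $\rho=n+\dv E$. The phase space is
\[
\mathcal X^N=\{W\in H^N(\R^3):\ \curl E=0,\ \inf c>0,\ \inf\rho>0\},
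\]
with the topology of $H^N$. It is the space of the local theory in \cite{CTZ}. Let $T^*(W_0)$ be the lifespan of the solution with datum $W_0$.

\begin{thm}\label{main}
Let $\gamma>1$, $\nu\ge0$, and let $N\ge10$ be an integer.
\begin{enumerate}
\item[(i)] The set $\{W_0\in\mathcal X^N:T^*(W_0)=\infty\}$ is nowhere dense in $\mathcal X^N$. More precisely, every neighborhood of a point of this set contains a nonempty open set of data for which $T^*<\infty$, the functions $u,n,v$ remain bounded, and
\begin{equation}\label{rate}
\|\rho(t)\|_{L^\infty}\sim (T^*-t)^{-1}\qquad\text{as }t\uparrow T^*.
\end{equation}
\item[(ii)] There is $c_0>0$ such that, for every $\beta>0$ and all sufficiently small $\eta>0$,
\[
c_0\,\eta^{-1}\le\inf\{T^*(W_0):\|W_0\|_{H^N}\le\eta\}\le\eta^{-1-\beta}.
\]
The upper bound holds, together with \eqref{rate}, on a nonempty open set of such data.
\end{enumerate}
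\end{thm}

\begin{rem}
The open set in (ii) is centered at a smooth compactly supported datum which satisfies every hypothesis of \cite[Theorem 1.1]{CTZ} except $\curl u_0=0$. So that hypothesis cannot be replaced by smallness of the vorticity in any $H^N$. By (i), every global solution constructed in \cite{CTZ} can be destroyed by an arbitrarily small perturbation. We do not claim that every rotational datum blows up, and we do not decide whether $\eta^{-\beta}$ can be replaced by a constant.
\end{rem}

\subsection{Difficulties and proof strategy}

\subsubsection*{A vortex that lasts long enough.}
A vortex column of strength $\ep$ that violates Rayleigh's criterion \cite{Ray} amplifies short waves at a rate of order $\ep$; see \cite{FV,LH} for the short-wave theory. We need a column of finite energy that survives for a time $K\ep^{-1}\log(1/\ep)$, with $K$ arbitrarily large, although it is unstable. We construct it by using the weakness of the instability at long axial wavelengths. As in \cite{Gre}, we work with approximate solutions of high order.

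\subsubsection*{From shear to compression.}
Plane waves on affine incompressible flows obey linear equations at any amplitude \cite{CC}. For the cold fluid the same holds, to leading order, for the particle displacement. We use this displacement as unknown, in the manner of \cite{AM}. If the wave fronts are slightly tilted, the wave has a small compressive component, which grows until the Jacobian of the particle map nearly vanishes. By then the shear is very large, so the approximation has to be exponentially accurate. We achieve this by stopping an iteration with loss of derivatives after many steps, as in \cite{Nei}.

\subsubsection*{Reaching the singularity.}
Near the collapse, the gradient of the force is a singular integral of an unbounded density. Only its trace enters the equation for the Jacobian, and this contribution is bounded. The main obstacle is the second fluid, since the usual Sobolev estimates do not control its Lipschitz norm. We use the fact that the cold fluid is subsonic. For this we develop a quasilinear version of the nonresonant smoothing of Bouchut, Golse and Pallard \cite{BGP} and apply it twice. The argument is local in space, so the collapsing vortex can be placed far out in any global solution.

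\medskip
Section \ref{S2} contains the preliminaries. The vortex is built in Section \ref{S3}, and the linear analysis around it is done in Section \ref{S4}. Section \ref{S5} constructs the nonlinear wave, and Section \ref{S6} treats the collapse. Theorem \ref{main} is proved in Section \ref{S7}, with an exterior estimate deferred to Appendix \ref{App}.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p$ norm, $\p$ for a space or time derivative, and $\p^{\le j}$ for all such derivatives of order at most $j$. The relation $f\sim g$ means $f\lesssim g\lesssim f$. The operator $\Q=\nabla\Delta^{-1}\dv$ is the orthogonal projection onto gradients, and $\Phi$ is normalized to lie in $L^6$. Cylindrical coordinates are $(r,\varphi,z)$. A field is \emph{axisymmetric} if its cylindrical components do not depend on $\varphi$, and its \emph{swirl} is its component along $e_\varphi$.

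\subsection{Reformulation and auxiliary lemmas}
System \eqref{EP} is equivalent to $\cR(W)=0$, where $\cR=(R_u,R_E,R_a,R_v)$ and
\begin{align*}
R_u&=\p_tu+u\cdot\nabla u-E,& R_E&=\p_tE+\Q(\rho u-nv),\\
R_a&=\p_ta+v\cdot\nabla a+c\dv v,& R_v&=\p_tv+v\cdot\nabla v+c\nabla a+\nu v+E.
\end{align*}
Note that $c\nabla a=\nabla q$. The residuals of the continuity equations are
\begin{equation}\label{cont}
R_n:=\p_tn+\dv(nv)=n'(a)R_a,\qquad R_\rho:=\p_t\rho+\dv(\rho u)=R_n+\dv R_E .
\end{equation}
Write $\cR(W)=\p_tW+\mathcal AW+\mathcal N(W)$, with linear part
\[
\mathcal AW=(-E,\ \Q(u-v),\ \sqrt\gamma\dv v,\ \sqrt\gamma\nabla a+\nu v+E).
\]
All $E$-components in this paper are curl-free. Hence $(\mathcal AW,W)_{L^2}\ge0$ and
\begin{equation}\label{sym}
\int\Q(u\dv E)\cdot E\,dx=\int\Big(\frac12|E|^2\dv u-E_iE_j\p_iu_j\Big)dx .
\end{equation}
Energy estimates therefore proceed as for a symmetric hyperbolic system.

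\begin{lem}\label{local}
Every $W_0\in\mathcal X^N$ has a unique maximal solution $W\in C([0,T^*);\mathcal X^N)$. It satisfies
\begin{equation}\label{tame}
\frac d{dt}\|W\|_{H^N}\le C\|W\|_{W^{1,\infty}}\|W\|_{H^N},
\end{equation}
with $C$ depending on upper and lower bounds for $n$. If $T^*<\infty$, then $\|W(t)\|_{W^{1,\infty}}$ is unbounded. The physical energy
\[
\int\Big(\frac{\rho|u|^2+n|v|^2+|E|^2}2+\frac{n^\gamma-1-\gamma(n-1)}{\gamma-1}\Big)dx
\]
is nonincreasing.
\end{lem}
\begin{proof}
Local existence, uniqueness and the energy law are \cite[Theorem 3.1 and Section 3.2]{CTZ}. The value of $\nu\ge0$ plays no role in those proofs. Estimate \eqref{tame} follows from \eqref{sym} and the Moser inequalities. A Lipschitz bound keeps both densities between positive constants on finite intervals, so \eqref{tame} gives the continuation criterion.
\end{proof}

\begin{lem}\label{stab}
Let $W^a\in C([0,t_1];H^{10})\cap C^1([0,t_1];H^9)$ have $c$ in a fixed compact subset of $(0,\infty)$. Suppose that $\|W^a\|_{W^{1,\infty}}\le B_1$ and $\|W^a\|_{H^{10}}\le B_2$, with $2\le B_1\le B_2$. There is $C$, independent of $B_1,B_2,t_1$, with the following property. If $W_0\in\mathcal X^N$ and
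\[
\delta_0:=B_2^Ce^{CB_1t_1}\big(\|W_0-W^a(0)\|_{H^9}+\|\cR(W^a)\|_{L^1H^9}\big)\le1,
\]
then $T^*(W_0)>t_1$ and $\|W-W^a\|_{H^9}\le\delta_0$ on $[0,t_1]$.
\end{lem}
\begin{proof}
In the energy estimate for $\nabla^j(W-W^a)$, the linear terms of order $j$ have coefficients $O(B_1)$. The other linear terms are bounded by $B_2^{C_1}\|W-W^a\|_{H^{j-1}}$ for some $C_1$. Thus $y=\sum_{j\le9}B_2^{-C_1j}\|\nabla^j(W-W^a)\|_2$ satisfies
\[
y'\le CB_1y+B_2^{C_2}y^2+C\|\cR(W^a)\|_{H^9}
\]
for some $C_2$, as long as $y\le B_2^{-C_2}$. We conclude by Gr\"onwall's inequality and Lemma \ref{local}.
\end{proof}

\section{A long vortex column}\label{S3}

Fix $\kappa\in(0,1/4]$. For small $\ep>0$ put
\begin{gather*}
\Lambda=\log(1/\ep),\qquad T=K\Lambda/\ep,\qquad L=\ep^{-4\kappa},\qquad \vartheta=\ep^{\kappa/2},\\
\Gamma=\ep^{-5},\qquad \ell=\Gamma^{-p_0-1},\qquad h=\ell^{p_1},\qquad d=\lfloor1/h\rfloor,\qquad \sigma=h^{p_2},\qquad\la=\sigma^{-p_3}.
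\end{gather*}
The order of the choices matters. The absolute constant $p_0$ comes from Proposition \ref{collapse}. Next, $p_1,p_2,p_3$ are large absolute constants, chosen in this order. Then $K$ is chosen in terms of $N$, then an accuracy $K'$ in terms of $K$, and finally $\ep$ is taken small. In Sections \ref{S3}--\ref{S5}, multiplicative constants may depend on everything except $\ep$. A constant $C$ that occurs as an exponent or as a number of derivatives is independent of $N,K,K'$.

We write $f=\cO(A)$ if, for some $C_*$ independent of $\ep$, all $j,\alpha$, and all $t\in[0,T]$,
\begin{equation}\label{gev}
\|\p_t^j\p_1^{\alpha_1}\p_2^{\alpha_2}(L\p_3)^{\alpha_3}f(t)\|_{H^2}\le A\,C_*^{1+j+|\alpha|}\big((j+|\alpha|)!\big)^2 .
\end{equation}
These Gevrey bounds multiply under products. They are preserved by derivatives, by $\Q$, and, for small $A$, by analytic functions vanishing at $0$. Also $\p_z\cO(A)=\cO(A/L)$.

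Fix Gevrey-2 functions $\Omega_0\in C_c^\infty((0,\infty))$ and $\chi\in C_c^\infty((-1,1))$ with
\[
\Omega_0(1)=1,\qquad\Omega_0'(1)=-4,\qquad|r\Omega_0'(r)|\le4,\qquad 0\le\chi\le1,\qquad\chi=1\text{ near }0.
\]
Set $\Omega=\ep\,\Omega_0(r)\chi(z/L)$, $V=r\Omega e_\varphi$ and $\mathbf V=(V,0,0,0)$. For axisymmetric $Y$ we have $\Q(\rho V)=0$, and so
\begin{equation}\label{lin}
\cR(\mathbf V+Y)=\cR(\mathbf V)+(\p_t+\mathcal A+M)Y+\mathcal N(Y).
\end{equation}
Here $M$ acts only on the first component. On axisymmetric fields, $Mu=V\cdot\nabla u+u\cdot\nabla V$ is multiplication by the matrix $M=M_1+M_2$, where
\[
M_1u=-2\Omega u_\varphi e_r,\qquad M_2u=(2\Omega u_r+r\,u\cdot\nabla\Omega)e_\varphi .
\]
For every vector $u$,
\begin{equation}\label{Mbound}
|Mu\cdot u|=|r(u\cdot\nabla\Omega)u_\varphi|\le(2\ep+C\ep/L)|u|^2 .
\end{equation}

\begin{prop}\label{vortex}
For all $K,K'$ there is an axisymmetric $W_b=\mathbf V+Y_b$ on $[0,T]$, with $W_b(0)$ compactly supported, such that
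\[
\curl v_b=0,\qquad Y_b=\cO(\ep^{1+\kappa}),\qquad\cR(W_b)=\cO(\ep^{K'}).
\]
\end{prop}
\begin{proof}
Let $\sS F=\int_0^te^{-(t-s)\mathcal A}F(s)\,ds$. The semigroup is a contraction and commutes with derivatives, and $\p_t\sS F=F-\mathcal A\sS F$. Hence $\sS\,\cO(A)=\cO(TA)$ and $M\sS\,\cO(A)=\cO(\Lambda A)$. We claim that, on axisymmetric fields,
\begin{equation}\label{cube}
(M\sS)^3\cO(A)=\cO(\Lambda^3A/L).
\end{equation}
The swirl of the first component decouples from the rest under $\mathcal A$, and $\sS$ integrates it in time. Therefore $M_1\sS M_1=M_2\sS M_2=0$, and both surviving terms of $(M\sS)^3$ contain the factor $\sS M_2\sS$.

Let $F=\cO(A)$, $(u,E,a,v)=\sS F$ and $\xi=\int_0^tu\,ds$. Then $\sS M_2\sS F=M_2\xi$. The identity
\[
\p_t(\dv E+a/\sqrt\gamma)+\dv u=\dv F_E+F_a/\sqrt\gamma
\]
gives $\dv\xi=\cO(TA)$, while $\p_z\xi=\cO(T^2A/L)$. By axisymmetry,
\[
\xi_r=r\int_0^1(\dv\xi-\p_z\xi_z)(sx_1,sx_2,z)\,s\,ds .
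\]
By Minkowski's inequality, the integral operator here does not increase the $L^2$ norm of any derivative. Since $L\le T$ and $\p_z\Omega$ has size $\ep/L$, we get $M_2\xi=\cO(\ep T^2A/L)$. This proves \eqref{cube}.

Let $\Phi_*=\int_r^\infty\Omega^2r\,dr$. Define $\mathbf V+Y_0$ by $u=V$, $E=\nabla\Phi_*$, $q=-\Phi_*$ and $v=0$. Then $Y_0=\cO(\ep^{2-2\kappa})$, and the residual is $R_0=(-\p_z\Phi_*e_z,0,0,0)=\cO(\ep^{2+2\kappa})$. With $R_j=\cR(\mathbf V+Y_j)$, set
\[
Y_{j+1}=Y_j-\sS\big(1-M\sS+(M\sS)^2\big)R_j .
\]
By \eqref{lin}, $R_{j+1}=-(M\sS)^3R_j+\mathcal N(Y_{j+1})-\mathcal N(Y_j)$. Inductively $Y_j=\cO(\Lambda^3\ep^{1+2\kappa})$, and each step improves the residual by a factor $\Lambda^3\ep^{4\kappa}+\Lambda^6\ep^{2\kappa}\le\ep^\kappa$. The $v$-components of $Y_j$ and $R_j$ stay curl-free, and $Y_j(0)=Y_0$. We stop after finitely many steps.
\end{proof}

\section{Linear analysis around the vortex}\label{S4}

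\subsection{The amplitude equation}
Put $u'=u_b-V$, $D'=\p_t+u'\cdot\nabla$ and $D_b=\p_t+u_b\cdot\nabla$. The two derivatives agree on axisymmetric scalars. Define a phase and a cutoff by
\[
D'\Theta=D'\chi_h=0,\qquad\Theta(0)=z-\tfrac14\vartheta\,\Omega_0(r),\qquad\chi_h(0)=\chi\big(\tfrac{r-1}h\big)\chi\big(\tfrac zh\big),
\]
and let $k=\nabla\Theta$.

Since $T\ep^{1+\kappa}\to0$, the flow of $u'$ and its inverse differ from the identity by $O(\Lambda\ep^\kappa)$ in a Gevrey-2 norm based on $L^\infty$. So $k$ and $\p_t\Theta$ obey uniform Gevrey-2 bounds, $|k|=1+o(1)$, and $\chi_h$ obeys such bounds with $C_*/h$ in place of $C_*$. We call the image of $\{|r-1|\le h,\ |z|\le h\}$ under this flow the \emph{tube}. At each time it lies in $\{|x|<3/2\}$, its cross-section has diameter $O(h)$, and its volume is $O(h^2)$.

The displacement amplitude $\Xi$ of a short wave will be governed by
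\[
\mathcal L\Xi:=D_b^2\Xi-\Xi\cdot\nabla(D_bu_b)+\rho_b\frac{(k\cdot\Xi)k}{|k|^2}.
\]
Set $U=D_b\Xi-\Xi\cdot\nabla u_b$, $e_\parallel=k/|k|$ and $\zeta=\sqrt{\rho_b}\,e_\parallel\cdot\Xi$. Then $D_b(k\cdot\Xi)=k\cdot U$. For axisymmetric fields, $\mathcal L\Xi=f$ becomes
\begin{equation}\label{amp}
\left\{\begin{aligned}
&D'U+U\cdot\nabla u'+MU+\sqrt{\rho_b}\,\zeta e_\parallel=f,\\
&D'\zeta-\sqrt{\rho_b}\,e_\parallel\cdot U-\zeta D'\log(\sqrt{\rho_b}/|k|)=0,\\
&D'\Xi-\Xi\cdot\nabla u'-r(\Xi\cdot\nabla\Omega)e_\varphi=U.
\end{aligned}\right.
\end{equation}
By \eqref{Mbound}, the zero-order matrix of the system for $(U,\zeta)$ has symmetric part of norm at most $2\ep+C\ep^{1+\kappa}$. The same holds for the equation for $\Xi$.

\subsection{A wave that approaches collapse}
Let $\theta\in\R/2\pi\mathbb Z$ be an additional variable.

\begin{lem}\label{wave}
There are times $0<t_0<t_*\le T$ with $e^{-\ep t_*}\lesssim\ep^{K-2}$, and an axisymmetric solution $\Xi^0(t,y,\theta)$ of $\mathcal L\Xi^0=0$, proportional to $\sin\theta$ and supported in the tube, with the following properties. Let $j^0=1+k\cdot\p_\theta\Xi^0$. On $[0,t_0]$,
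\begin{equation}\label{w1}
|\Xi^0|+|D_b\Xi^0|\le\ep^{-4},\qquad\ep\ell/3\le j^0\le2 .
\end{equation}
At time $t_0$,
\begin{equation}\label{w2}
D_bj^0\le-\ep/3\ \text{ where }j^0\le1/2,\qquad j^0\lesssim\ep^{-2}\ell\ \text{ where }\chi_h=1,\ \theta=0 .
\end{equation}
\end{lem}
\begin{proof}
Let $e_\perp=e_\varphi\times e_\parallel$. Solve \eqref{amp} in the tube with $f=0$, $\Xi(0)=0$ and $U(0)=e_\perp+e_\varphi$. The system and its first derivative give
\begin{equation}\label{up}
|U|+|\zeta|\lesssim e^{2\ep t},\qquad|\Xi|+|\nabla U|+|\nabla\zeta|\lesssim Te^{2\ep t}.
\end{equation}
Follow a trajectory of $u'$ that starts at $r=1$, $z=0$. Along it, up to errors $O(\Lambda\ep^{1+\kappa}e^{2\ep t})$,
\[
\dot U_\perp=2\ep U_\varphi,\qquad\dot U_\varphi=2\ep U_\perp+2\ep\vartheta U_\parallel,\qquad\dot U_\parallel=2\ep\vartheta U_\varphi-\zeta,\qquad\dot\zeta=U_\parallel .
\]
As $T\ep\vartheta\to0$, Duhamel's formula gives $U_\varphi=(1+o(1))e^{2\ep t}$. Test the last two equations with a fixed bump function $\phi\ge0$ of integral one, translated to $(T-1,T)$:
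\[
\int(\phi''+\phi)\zeta\,dt=2\ep\vartheta\int\phi\,U_\varphi\,dt+O(\Lambda\ep^{1+\kappa}e^{2\ep T})=(2+o(1))\ep\vartheta e^{2\ep T}.
\]
Hence $b(t)=k\cdot\Xi$, evaluated on this trajectory, satisfies $\max_{[0,T]}|b|\ge\ep^2e^{2\ep T}$.

Let $t_*$ maximize $|b(t)|e^{-\ep t}$ on $[0,T]$. Then $|b(t_*)|\ge\ep^2e^{\ep(T+t_*)}\ge\ep^2e^{2\ep t_*}$. Together with \eqref{up}, this gives $e^{-\ep t_*}\lesssim\ep^{K-2}$. By maximality and \eqref{amp}, the function $\beta=b/b(t_*)$ satisfies
\[
\dot\beta(t_*)\ge\ep,\qquad|\beta(t)|\le e^{-\ep(t_*-t)},\qquad|\dot\beta(t)|+|\ddot\beta(t)|\lesssim\ep^{-2}\qquad(t\le t_*).
\]
Put $t_0=t_*-\ell$ and $\Xi^0=-\chi_h\Xi\sin\theta/b(t_*)$. By \eqref{up},
\[
j^0=1-\chi_h\big(\beta+O(h\ep^{-4})\big)\cos\theta,\qquad D_bj^0=-\chi_h\big(\dot\beta+O(h\ep^{-4})\big)\cos\theta .
\]
Since $h\ep^{-4}\ll\ep\ell$ and $\ep^{-2}\ell\ll\ep$, the assertions follow.
\end{proof}

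\subsection{Estimates with many derivatives}
For a multi-index $\alpha$ in $(t,y,\theta)$ with time component $\alpha_0$, put
\[
\sigma_\alpha(t)=\frac{1}{\alpha!}\,\sigma^{2\alpha_0}\big(\sigma(2-t/T)\big)^{|\alpha|-\alpha_0}.
\]
For $i\le d$ define
\[
\|f\|_{(i)}=\sum_{|\alpha|\le i}\sigma_\alpha\|\p^\alpha f(t)\|_{L^2_{y,\theta}},\qquad\tn f_i=\sup_{0\le t\le t_0}e^{2\ep(t_*-t)}\|f\|_{(i)} .
\]
Let $|f|_{(i)}$ be the analogue of $\|f\|_{(i)}$ based on $L^\infty$. The Leibniz rule and Sobolev embedding give
\begin{equation}\label{rules}
\begin{gathered}
|fg|_{(i)}\le|f|_{(i)}|g|_{(i)},\qquad\|fg\|_{(i)}\le|f|_{(i)}\|g\|_{(i)},\qquad |f|_{(i-3)}\lesssim(d/\sigma)^3\|f\|_{(i)},\\
\|\nabla_{y,\theta}f\|_{(i-1)}\lesssim(d/\sigma)\|f\|_{(i)},\qquad\|\p_tf\|_{(i-1)}\le(d/\sigma^2)\|f\|_{(i)}.
\end{gathered}
\end{equation}
Since $\sigma d\to0$, a function with Gevrey-2 bounds of size $A$ has norm $O(A)$, and the terms with $\alpha\ne0$ contribute $O(\sigma A)$.

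\begin{lem}\label{linear}
Let $\sigma\le h^3$ and $i\le d$. For axisymmetric $f$, the solutions of $\mathcal L\Xi=f$ and of $\cR'(W_b)Y=f$ with zero data satisfy
\[
\tn\Xi_i\lesssim T^2\tn f_i,\qquad\tn Y_i\lesssim T\tn f_i .
\]
Moreover $\tn{\Xi^0}_d\lesssim T^2\ep^{-2}$. If $f$ is supported in the tube, so is $\Xi$. If $\curl f_v=0$, then $\curl Y_v=0$.
\end{lem}
\begin{proof}
By \eqref{lin}, $\cR'(W_b)=\p_t+\mathcal A+M+\mathcal N'(Y_b)$. By \eqref{sym} and \eqref{Mbound}, its $L^2$ growth rate is at most $2\ep+C\ep^{1+\kappa}$. Let $y$ be the part of $\|Y\|_{(i)}$ with $\alpha_0=0$, and let $y_1$ be the same sum with an extra factor $|\alpha|$.

The variable first-order coefficients are $\cO(\ep^{1+\kappa})$, so their commutators with $\p^\alpha$ contribute $C\sigma\ep^{1+\kappa}\cdot\sigma^{-1}y_1$. The zero-order commutators contribute $C\sigma y$. The decrease of the weights contributes at most $-y_1/(2T)$, which absorbs the first of these. Thus
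\[
y'\le(2\ep+C\ep^{1+\kappa})y+\|f\|_{(i)} .
\]
The remaining terms of $\|Y\|_{(i)}$ are at most $\sigma^2\|\p_tY\|_{(i-1)}$. By the equation this is $\lesssim\sigma d\|Y\|_{(i)}+\sigma^2\|f\|_{(i)}$, and the first term is absorbed. Integration gives the bound for $Y$.

The same argument applies to $(U,\zeta)$ and then to $\Xi$ in \eqref{amp}. For $\Xi^0$ the initial norm is $O(1/|b(t_*)|)$, because $\sigma d/h\to0$. The support property is clear from \eqref{amp}. Finally, $\curl v_b=0$, so $\curl Y_v$ solves a homogeneous transport equation when $\curl f_v=0$.
\end{proof}

Lemma \ref{linear} with $\sigma=h^3$ gives $|j^0|_{(d-4)}\le h^{-C}$ for that value of $\sigma$. Decreasing $\sigma$ multiplies each term with $\alpha\ne0$ by at most $\sigma/h^3$. We fix $p_2$ so large that
\begin{equation}\label{jsmall}
\text{the terms of $|j^0|_{(d-4)}$ with $\alpha\ne0$ have sum at most $h$.}
\end{equation}

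\section{The nonlinear wave}\label{S5}

\subsection{The ansatz}
A \emph{profile} is a smooth axisymmetric function of $(t,y,\theta)$. We write $\av f$ for its mean in $\theta$, and $f^\circ=f-\av f$. The unknown is $\cU=(\Xi,g_1,\psi,Y)$. Its first three entries are profiles with mean zero, supported in the tube. The last is an axisymmetric field independent of $\theta$, with $Y_E$ and $Y_v$ curl-free. Put
\[
\overline W=W_b+\la^{-4/3}Y,\qquad\Psi=y+\la^{-1}\Xi,\qquad j=1+k\cdot\p_\theta\Xi,\qquad\eth=j^{-1}\p_\theta,\qquad g=g_0+\la^{-2/3}g_1,
\]
where $g_0$ is the mean-zero solution of
\begin{equation}\label{g0}
\eth g_0=-\rho_b|k|^{-2}\,k\cdot\Xi .
\end{equation}
It exists because $\av{j\,k\cdot\Xi}=0$.

Profiles are evaluated at $\theta=\la\Theta(t,y)$. Derivatives of evaluated profiles are again evaluated profiles, with $\p$ replaced by $\p+\la(\p\Theta)\p_\theta$. All identities below are understood in this way.

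We will have $J:=\det\nabla\Psi>0$. Since $\Psi$ is the identity outside the tube, it is then a diffeomorphism that preserves the tube. Define $\tilde g,\tilde\psi$ by $\tilde g\circ\Psi=\la^{-2}g$ and $\tilde\psi\circ\Psi=\la^{-3}\psi$. With $D=\p_t+\bar u\cdot\nabla$, define $W=W[\cU]$ by
\begin{equation}\label{ansatz}
\begin{gathered}
u\circ\Psi=D\Psi,\qquad E=\bar E+\nabla\tilde g,\qquad v=\bar v+\nabla\tilde\psi,\\
q=\bar q-\tilde g-\p_t\tilde\psi-\nu\tilde\psi-\bar v\cdot\nabla\tilde\psi-\tfrac12|\nabla\tilde\psi|^2 .
\end{gathered}
\end{equation}
Put $\mu=J\,\rho\circ\Psi$. Since $\curl\bar v=0$ and $D\Psi=u\circ\Psi$, we have the exact identities
\begin{equation}\label{exact}
R_v(W)=R_v(\overline W),\qquad R_u(W)\circ\Psi=D^2\Psi-E\circ\Psi,\qquad J\,R_\rho(W)\circ\Psi=(D+\dv\bar u)\mu .
\end{equation}

\subsection{Expansion of the residual}
Let $P$ denote a power of $1/\sigma$ with absolute exponent, which may change from line to line and does not depend on $\la$. For $d/2\le i\le d$ we work in the convex set of those $\cU$ for which
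\begin{equation}\label{ball}
\tn\cU_i\le P,\qquad\tn{\Xi-s\Xi^0}_i\le\sigma^{10}\ \text{ for some }s\in[0,1].
\end{equation}
The symbol $O_*(\la^{-b})$ denotes an expression $G(\cU)$ such that, on this set,
\[
G(0)=0,\qquad\tn{G(\cU)-G(\cU')}_{i-C}\le P\la^{-b}\tn{\cU-\cU'}_i .
\]

At each fixed time, the following operations are Lipschitz with constant $P$ and lose a bounded number of derivatives.
\begin{itemize}
\item Products, derivatives in $(t,y,\theta)$, and averages and primitives in $\theta$. This is \eqref{rules}.
\item Analytic functions of small arguments, and $\nabla\Delta^{-1}$ on functions supported in the tube.
\item Division by $j$ or by $J$. By \eqref{w1}, \eqref{jsmall} and \eqref{ball}, we have $j\ge\ep\ell/4$, while the terms of $|j|_{(i-4)}$ with $\alpha\ne0$ have sum at most $2h\ll\ep\ell$. A geometric majorant gives $|1/j|_{(i-4)}\lesssim1/(\ep\ell)$. Also $|J-j|_{(i-4)}\le P/\la$.
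\item Composition with $y+s\la^{-1}\Xi$, $0\le s\le1$. By Fa\`a di Bruno's formula it increases $|\cdot|_{(i-3)}$ by a factor at most $(1+P/\la)^d\le2$. Differences of compositions are handled by Taylor's formula.
\end{itemize}
The time weight in $\tn\cdot$ is at least one, so these bounds carry over to $\tn\cdot$. Every remainder below is an explicit power of $\la$ times a finite combination of these operations.

We choose $K'$ so that $\ep^{K'}e^{2\ep T}\le\la^{-2}$. Then $\tn{\cR(W_b)}_d\lesssim\la^{-2}$. Define the corrections to the mean equations by
\[
r_u=\av{R_u(W)\circ\Psi}-R_u(\overline W),\qquad r_\rho=\av{JR_\rho(W)\circ\Psi}-R_\rho(\overline W),\qquad r_n=\av{JR_n(W)\circ\Psi}-R_n(\overline W).
\]
They are supported in the tube. The equations to be solved are $\cF(\cU)=0$, where
\begin{gather*}
\cF_1=\la(R_u(W)\circ\Psi)^\circ,\qquad\cF_2=\la^{2/3}\mu^\circ,\qquad\cF_3=\la(JR_n(W)\circ\Psi)^\circ,\\
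\cF_4=\la^{4/3}\Big(\cR(\overline W)+\big(r_u,\ \nabla\Delta^{-1}(r_\rho-r_n),\ r_n/n'(\bar a),\ 0\big)\Big).
\end{gather*}
The entries of $\cF$ have the same support, symmetry and curl properties as those of $\cU$.

\begin{lem}\label{expand}
Let $\varpi=\p_t\Theta+v_b\cdot k=(v_b-u')\cdot k$. Then
\[
\cF(\cU)=\cF^0(\cU)+\big(0,0,0,\la^{4/3}\cR(W_b)\big)+O_*(\la^{-1/3}),
\]
where
\[
\cF^0(\cU)=\Big(\mathcal L\Xi,\ \ |k|^2\p_\theta\eth g_1,\ \ n_b\p_\theta\big[(|k|^2-\varpi^2c_b^{-2})\eth\psi-\varpi c_b^{-2}g_0\big],\ \ \cR'(W_b)Y\Big).
\]
\end{lem}
\begin{proof}
We have $\nabla\Psi=I+\p_\theta\Xi\otimes k+O_*(\la^{-1})$. By the chain rule, $\nabla_x$ and $\p_t$ pull back under $\Psi$ to $\la k\eth$ and $\la(\p_t\Theta)\eth$, up to first-order operators containing no positive power of $\la$. Since $D_b\Theta=0$, the operator $D$ acts on profiles as
\[
D=D_b+\la^{-1/3}(Y_u\cdot k)\p_\theta+\la^{-4/3}Y_u\cdot\nabla_y .
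\]
It commutes with the mean in $\theta$.

\smallskip
\noindent\emph{Step 1: the momentum of the cold fluid.}
By \eqref{exact},
\[
R_u(W)\circ\Psi=R_u(\overline W)+\la^{-1}\big(D^2\Xi-\Xi\cdot\nabla E_b-k\eth g\big)+O_*(\la^{-2}).
\]
Now use \eqref{g0} and $E_b=D_bu_b-R_u(W_b)$. This gives the formula for $\cF_1$. The only term in the parentheses with nonzero mean is $\la^{-2/3}k\eth g_1$, so $r_u=O_*(\la^{-5/3})$.

\smallskip
\noindent\emph{Step 2: the density of the cold fluid.}
We have $\rho=\bar\rho+\Delta\tilde g+(n-\bar n)$, and \eqref{ansatz} gives
\begin{equation}\label{nn}
(n-\bar n)\circ\Psi=-\la^{-2}n_bc_b^{-2}(g+\varpi\eth\psi)+O_*(\la^{-3}).
\end{equation}
Hence, by \eqref{g0},
\begin{equation}\label{mu}
\mu-\bar\rho=(j-1)\rho_b+|k|^2\p_\theta\eth g+O_*(\la^{-1})=\la^{-2/3}|k|^2\p_\theta\eth g_1+O_*(\la^{-1}).
\end{equation}
This is the formula for $\cF_2$.

For the mean we need a cancellation at order $\la^{-1}$. Let $\Psi_s=y+s\la^{-1}\Xi$. The Piola identity gives
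\[
\mu-\bar\rho=\dv\Big(\la^{-1}\int_0^1(\bar\rho\circ\Psi_s)\adj(\nabla\Psi_s)\,\Xi\,ds+\adj(\nabla\Psi)\,(\nabla\tilde g)\circ\Psi\Big)+O_*(\la^{-2}).
\]
Since $\adj(I+s\,\p_\theta\Xi\otimes k)=(1+s\,k\cdot\p_\theta\Xi)I-s\,\p_\theta\Xi\otimes k$, the field in parentheses equals
\[
\la^{-1}\rho_b\Big(\Xi+\tfrac12(k\cdot\p_\theta\Xi)\Xi-\tfrac12(k\cdot\Xi)\p_\theta\Xi\Big)+\la^{-1}\big(k\p_\theta g-|k|^2\p_\theta\Xi\,\eth g\big)+O_*(\la^{-2}).
\]
The first term has mean $-\la^{-1}\rho_b\av{(k\cdot\Xi)\p_\theta\Xi}$. By \eqref{g0}, the second has the opposite mean up to $O_*(\la^{-5/3})$. The mean of a divergence is the divergence of the mean. Therefore $\av\mu=\bar\rho+O_*(\la^{-5/3})$, and \eqref{exact} gives $r_\rho=O_*(\la^{-5/3})$.

\smallskip
\noindent\emph{Step 3: the density of the warm fluid.}
We have
\[
R_n(W)-R_n(\overline W)=\p_t(n-\bar n)+\dv\big((n-\bar n)\bar v+n\nabla\tilde\psi\big).
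\]
Compose with $\Psi$ and multiply by $J$. By \eqref{nn} the result is
\[
\la^{-1}n_b\,\p_\theta\big[|k|^2\eth\psi-\varpi c_b^{-2}(g+\varpi\eth\psi)\big]+O_*(\la^{-2}).
\]
Furthermore, $JR_n(\overline W)\circ\Psi-R_n(\overline W)=(j-1)R_n(\overline W)+O_*(\la^{-2})$. The first term on the right is $O_*(\la^{-4/3})$ and has mean zero. This gives the formula for $\cF_3$, and $r_n=O_*(\la^{-2})$.

Finally, $\cR(\overline W)=\cR(W_b)+\la^{-4/3}\cR'(W_b)Y+O_*(\la^{-8/3})$. With the bounds on $r_u,r_\rho,r_n$, this gives the formula for $\cF_4$.
\end{proof}

\subsection{The exact solution}

\begin{prop}\label{sharp}
There is a solution $W^\sharp$ on $[0,t_0]$ whose datum is smooth, compactly supported, and satisfies $\|W^\sharp(0)\|_{H^N}\lesssim\ep^{1-2\kappa}$. It has the following properties.
\begin{enumerate}
\item[(a)] Outside the tube, $\p_t^i(W^\sharp-W_b)$ is $O(h)$ in $H^{9-i}$ and $\p_t^i(\Phi^\sharp-\Phi_b)$ is $O(h)$ in $L^\infty$, for $i\le2$.
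\item[(b)] In the tube, $W^\sharp$, $\Phi$ and $\p(q,v)$ are within $O(h)$ of their values for $W_b$. Moreover $\rho+|\p E|+|\p^2(q,v)|\le\ell^{-C}$, with $C$ independent of $p_1$.
\item[(c)] At time $t_0$ there is a diffeomorphism $\Psi$, equal to the identity outside the tube, such that, with $\theta=\la\Theta$ and up to errors $O(h)$,
\begin{gather*}
\nabla\Psi=I+\p_\theta\Xi^0\otimes k,\qquad J=j^0,\qquad J\rho\circ\Psi=\rho_b,\\
\nabla(u\circ\Psi)=\nabla u_b+D_b\p_\theta\Xi^0\otimes k,\qquad J(\dv u)\circ\Psi=D_bj^0+j^0\dv u' .
\end{gather*}
The left-hand sides have $C^1$ norm at most $\la^C$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a right inverse of $\cF^0$.}
Given $f$ with $\tn f_i\le\sigma^{11}$, we solve $\cF^0(\cU)=f$ as follows. Take $\Xi-\Xi^0$ and $Y$ from Lemma \ref{linear}. This determines $j$ and $g_0$. Since $\varpi=o(1)$, each of the remaining equations has the form $\p_\theta\eth\phi=\p_\theta H$ with $H$ known. It is solved by $\p_\theta\phi=j(H-\av{jH})$, $\av\phi=0$. The resulting map $f\mapsto\mathcal Gf$ takes values in the set \eqref{ball} and is Lipschitz with constant $P$, after the loss of a bounded number of derivatives.

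\smallskip
\noindent\emph{Step 2: iteration.}
Set $f^0=0$ and $f^{l+1}=-(\cF-\cF^0)(\mathcal Gf^l)$. Then $\cF(\mathcal Gf^l)=f^l-f^{l+1}$. By Lemma \ref{expand} and induction,
\[
\tn{f^{l+1}-f^l}_{d-C(l+1)}\le(P\la^{-1/3})^{l+1}\qquad\text{while }C(l+1)\le d/2 .
\]
We fix $p_3$ so that $P\la^{-1/3}\le\sigma^{12}$ for each of the finitely many powers $P$ in this section. Then every iterate lies in the domain of $\mathcal G$. At the last step we obtain $\cU$ with
\begin{equation}\label{last}
\tn{\cU-\mathcal G0}_{\lfloor d/2\rfloor}\le P\la^{-1/3},\qquad\tn{\cF(\cU)}_{\lfloor d/2\rfloor}\le e^{-2d}.
\end{equation}

Let $W^a=W[\cU]$. By \eqref{cont} and \eqref{exact}, $\cF_4$ controls $R_v(W^a)$ and the means of $R_u\circ\Psi$, $JR_\rho\circ\Psi$ and $JR_n\circ\Psi$. The entries $\cF_1,\cF_2,\cF_3$ control their oscillating parts. Moreover,
\[
R_E(W^a)-\la^{-4/3}(\cF_4)_E=\nabla\Delta^{-1}\big(R_\rho(W^a)-R_n(W^a)-\la^{-4/3}\dv(\cF_4)_E\big),
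\]
and the function in parentheses is supported in the tube. Returning to the variable $x$ costs a fixed power of $\la$. Hence $\|\p^{\le2}\cR(W^a)\|_{H^9}\le e^{-d}$ and $\|W^a\|_{H^{10}}\le\la^C$.

\smallskip
\noindent\emph{Step 3: size of the approximate solution.}
By \eqref{last}, in the quantities listed in (a)--(c) we may replace $\cU$ by $\mathcal G0$ and drop all terms with a negative power of $\la$. The error is at most $P\la^{-1/3}\le h$. The profiles in $\mathcal G0$ are obtained from $\Xi^0$ by algebraic operations and integrations in $\theta$. Only their $\theta$-derivatives survive in $\p E$ and $\p^2(q,v)$, and by \eqref{w1} these terms are bounded by $\ell^{-C}$. This gives (a)--(c) for $W^a$. In (c) we also use \eqref{mu} and the identity $J(\dv u)\circ\Psi=(D+\dv\bar u)J$.

In particular $\|W^a\|_{W^{1,\infty}}\le\ell^{-C}$, with $C$ independent of $p_1$. For large $p_1$ we have $\ell^{-C}T\ll d$. By Lemma \ref{stab}, the solution $W^\sharp$ with datum $W^a(0)$ stays within $e^{-d/2}$ of $W^a$ in $H^9$ on $[0,t_0]$. The equations give the corresponding bounds for two time derivatives. So (a)--(c) hold for $W^\sharp$.

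At $t=0$ we have $Y=0$, and the time weight gives $\|\cU(0)\|_{(\lfloor d/2\rfloor)}\le Pe^{-2\ep t_*}$. Thus $W^a(0)-W_b(0)$ is supported in the tube, and
\[
\|W^a(0)-W_b(0)\|_{H^N}\lesssim\la^{CN}\ep^{2K-4}\le\ep
\]
once $K$ is large in terms of $N$. This choice is possible because $\la$ does not depend on $K$. Finally, $\|W_b(0)\|_{H^N}\lesssim\ep L^{1/2}=\ep^{1-2\kappa}$.
\end{proof}

\section{Collapse of the density}\label{S6}

In this section $W$ is an arbitrary solution, with no symmetry. Constants depend only on $\gamma$ and $\nu$, and $\delta>0$ is a small constant fixed in the proofs of Lemma \ref{nonres} and Proposition \ref{warm}.

\subsection{Localization}
Multiply $\rho-1,u,q,v,\Phi$ by a fixed cutoff that equals $1$ for $|x|\le4$ and vanishes for $|x|\ge5$. Until the end of the proof of Proposition \ref{collapse}, these letters denote the localized fields, with $n=n(q)$, $c=c(q)$ and $E=\nabla\Phi$. Let $D_v=\p_t+v\cdot\nabla$. Up to errors supported in the shell $\Sigma=\{4\le|x|\le5\}$,
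\begin{equation}\label{loc}
\begin{gathered}
\p_t\rho+\dv(\rho u)=0,\qquad\p_tu+u\cdot\nabla u=E,\qquad\Delta\Phi=\rho-n,\\
D_vq+c^2\dv v=0,\qquad D_vv+\nabla q+\nu v=-E.
\end{gathered}
\end{equation}
Let $Z=(q,v,E,\p q,\p v)$. We write $bZ$ and $bZ^2$ for linear and quadratic forms in $Z$ whose coefficients are smooth functions of $(q,v)$. The divergence of the last equation in \eqref{loc} is
\[
(D_v+\nu)(c^{-2}D_vq)-\Delta q+n=\rho+\p_iv_j\p_jv_i .
\]
Since $n=1+q/\gamma+O(q^2)$, this has the form
\begin{equation}\label{waveq}
\Box q=\rho-1+bZ^2,\qquad\Box:=c^{-2}(\p_t^2+2v_j\p_j\p_t+v_iv_j\p_i\p_j)-\Delta+\gamma^{-1}(\nu\p_t+1).
\end{equation}

After eliminating time derivatives by \eqref{EP}, each error in \eqref{loc} and \eqref{waveq} is a smooth function of $x$ and of the spatial derivatives of order at most two of the original $(W,\Phi)$. In terms of the original fields, put
\[
\fe(t)=\Big(2+\|1/n\|_{L^\infty(\Sigma)}+\sum_{i\le2}\|\p_t^i(W,\Phi)\|_{C^4(\Sigma)}\Big)^{C_\gamma}.
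\]
Below, the errors are differentiated at most twice and produce only additive terms. We fix $C_\gamma$ so that these terms are $O(\fe)$. We omit them from identities and include them in estimates.

Let $L^{3,1}$ be the Lorentz space. Recall that $\|f\|_{L^{3,1}}\lesssim\|f\|_2^{1/2}\|f\|_6^{1/2}$, and that $\|f\|_\infty\lesssim\|\nabla f\|_{L^{3,1}}$ for compactly supported $f$. Let $X$ stand for any of $L^2,L^{3,1},L^6$. Define
\[
\cZ=\|\p Z\|_{L^{3,1}}+\|Z\|_6^2,\qquad s_X=\fe+\|\rho-1\|_X,
\]
and write $s_2,s_6$ when $X=L^2,L^6$. If $|(q,v)|\le\delta$, then
\begin{equation}\label{coef}
\|bZ\|_\infty+\|\p(bZ)\|_3\lesssim\cZ .
\end{equation}

\subsection{Nonresonant estimates for the warm fluid}
A \emph{lift} of a function $f$ is a family $\mathbf f=(f_\beta)_{\beta\in\mathbb N_0^3}$ with $f_0=f$. Set
\[
(\sT\mathbf f)_\beta=\p_tf_\beta+\sum_j\p_jf_{\beta+e_j},\qquad\|\mathbf f\|_X=\sup_\beta\delta^{-|\beta|}\|f_\beta\|_X .
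\]
One should think of $f_\beta$ as the velocity moments of a kinetic density, and of $\sT$ as free transport. The \emph{trivial lift} has $f_\beta=0$ for $\beta\ne0$. Derivatives and Riesz transforms commute with $\sT$, and for a function $\phi$,
\begin{equation}\label{prod}
\|\sT(\phi\mathbf f)\|_2\lesssim\|\phi\|_\infty\|\sT\mathbf f\|_2+\min\big\{\|\p\phi\|_\infty\|\mathbf f\|_2,\ \|\p\phi\|_3\|\mathbf f\|_6\big\}.
\end{equation}
All families used below decay like $(\delta/2)^{|\beta|}$ times a polynomial in $\beta$, on compact time intervals. Their norms are therefore finite a priori.

\begin{lem}\label{nonres}
Suppose $|(q,v)|\le\delta$ and $\int_0^t\cZ\le2$. Put $I(t)=\int_0^t\big(\|\sT\mathbf f\|_2+(1+\cZ)\|\mathbf f\|_2\big)$. If $\Box w_\beta=f_\beta$ for all $\beta$, then
\begin{align}
\|\p^2\mathbf w\|_X&\lesssim\|\mathbf f\|_X+\|\p\sT\mathbf w\|_X+\|\p^{\le1}\mathbf w\|_X,\label{ell}\\
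\|\p^{\le1}(\mathbf w,\sT\mathbf w)(t)\|_2&\lesssim\|\p^{\le1}(\mathbf w,\sT\mathbf w)(0)\|_2+I(t).\label{en}
\end{align}
Consequently, if $\Box w=f$ and $\mathbf f$ is any lift of $f$, then
\begin{equation}\label{scalar}
\|\p^{\le2}w(t)\|_2\lesssim\|\p^{\le2}w(0)\|_2+\|\mathbf f(0)\|_2+\|\mathbf f(t)\|_2+I(t).
\end{equation}
\end{lem}
\begin{proof}
The definition of $\sT$ gives $\|\p\p_t\mathbf w\|_X\le\|\p\sT\mathbf w\|_X+C\delta\|\p^2\mathbf w\|_X$. The equation and the Calder\'on--Zygmund inequality give
\[
\|\nabla^2\mathbf w\|_X\lesssim\|\mathbf f\|_X+\|\p\p_t\mathbf w\|_X+\delta^2\|\nabla^2\mathbf w\|_X+\|\p^{\le1}\mathbf w\|_X .
\]
The constants here do not depend on $\delta$, and \eqref{ell} follows for small $\delta$.

The lower-order terms of $\Box$ have the favorable sign, and the derivatives of its coefficients are $O(\cZ)$. The energy inequality therefore reads
\[
\|\p^{\le1}w(t)\|_2\lesssim\|\p^{\le1}w(0)\|_2+\int_0^t\|\Box w\|_2,
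\]
uniformly in $t$. Apply it to $w_\beta$ and to
\begin{equation}\label{comm}
\Box(\sT\mathbf w)_\beta=(\sT\mathbf f)_\beta+bZ\,\p^2w_\beta+\sum_jbZ\,\p^2w_{\beta+e_j}.
\end{equation}
With \eqref{ell} and Gr\"onwall's inequality this gives \eqref{en}. For \eqref{scalar}, take $w_0=w$, solve $\Box w_\beta=f_\beta$ with zero Cauchy data for $\beta\ne0$, and combine \eqref{ell} with \eqref{en}.
\end{proof}

Now let $f_0=\rho-1$ and $f_\beta=\rho u^\beta$ for $\beta\ne0$. By \eqref{loc},
\begin{equation}\label{Tf}
(\sT\mathbf f)_\beta=\sum_j\beta_jE_j\,\rho u^{\beta-e_j}.
\end{equation}
No derivative of $\rho$ or $u$ appears on the right. Let $\mathbf w$ solve $\Box\mathbf w=\mathbf f$ with zero Cauchy data. Put $q^r=q-w_0$ and $\omega=\curl v$, and define
\begin{align*}
A&=\|\p^{\le1}(\mathbf w,\sT\mathbf w)\|_2+\|\p^{\le2}q^r\|_2+\|\nabla\omega\|_2,&\fa&=s_2+A,\\
B&=\|\p^2\sT\mathbf w\|_2+\|\p^3q^r\|_2+\|\nabla\omega\|_6,&\fb&=s_6+B+(1+\cZ)\fa .
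\end{align*}

\begin{prop}\label{warm}
Suppose that $\|W(0)\|_{H^9(|x|<5)}\le1$, that $|(u,v,q,\Phi)|\le\delta/2$ on $[0,t]$, and that $\int_0^t\cZ\le2$. Then
\begin{align}
\cZ&\lesssim(s_2s_6)^{1/2}+\fa+(AB)^{1/2},\label{Zb}\\
A(t)&\lesssim\fe(0)+\int_0^t(1+\cZ)s_2,\label{Ab}\\
B(t)&\lesssim\sup_{[0,t]}(1+\cZ)\fa+\int_0^t\big((1+\cZ)^2\fa+\cZ s_6\big).\label{Bb}
\end{align}
\end{prop}
\begin{proof}
\emph{Step 1: the structure of $\p Z$.}
Every component of $\p Z$ is obtained from
\begin{equation}\label{list}
\p^2q,\qquad\nabla\omega,\qquad\rho-1,\qquad\rho u,\qquad bZ,\qquad bZ^2
\end{equation}
by finitely many sums, Riesz transforms, and multiplications by smooth functions of $(q,v)$. Indeed, $\nabla E=\nabla^2\Delta^{-1}(\rho-n)$ and $\p_tE=-\Q(\rho u-nv)$. We recover $\nabla^2v$ from $\nabla\omega$ and $\nabla\dv v=-\nabla(c^{-2}D_vq)$. The equation for $v$ then gives $\p_t\nabla v$ and $\p_t^2v$.

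Let $\mathcal M$ be the maximal function. The pointwise inequality $|\nabla f|^2\lesssim\|f\|_\infty\mathcal M(\nabla^2f)$ of \cite{MS}, applied to $q,v,\Phi$, and the equations for $\p_tq,\p_tv$ give
\[
\|bZ\|_X+\|bZ^2\|_X\lesssim\fe+\delta\|\p Z\|_X .
\]
Here we used $|Z|\le1+|Z|^2$ on the support of $Z$. For small $\delta$ it follows that
\[
\|\p Z\|_X\lesssim s_X+\|\p^2q\|_X+\|\nabla\omega\|_X .
\]
Since $|u|\le\delta/2$, we have $\|\mathbf f\|_X\lesssim s_X$ and $\|\sT\mathbf f\|_2\lesssim(1+\cZ)s_2$. Write $q=w_0+q^r$ and use \eqref{ell}, Sobolev embedding and interpolation. We obtain \eqref{Zb} and
\begin{equation}\label{levels}
\|\p Z\|_2+\|\p^2\mathbf w\|_2\lesssim\fa,\qquad\|\p Z\|_6+\|\p^2\mathbf w\|_6\lesssim\fb .
\end{equation}

\smallskip
\noindent\emph{Step 2: the estimate of $A$.}
We have $\Box q^r=bZ^2$, and
\begin{equation}\label{qr}
\Box\p q^r=bZ\,\p Z+bZ\,bZ^2+bZ\,\p^2q^r,\qquad|(D_v+\nu)\nabla\omega|\lesssim|\nabla v||\nabla^2v| .
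\end{equation}
All these sources are $O(\fe+\cZ\fa)$ in $L^2$. Initially $A+B\lesssim\fe(0)$. The energy inequality, \eqref{en} and Gr\"onwall's inequality give \eqref{Ab}.

\smallskip
\noindent\emph{Step 3: the estimate of $B$.}
Call a function \emph{controlled} if it has a lift $\mathbf h$ such that, at each time,
\[
\|\mathbf h\|_2\lesssim\fa,\qquad\|\mathbf h\|_6+\|\sT\mathbf h\|_2\lesssim\fb .
\]
By \eqref{prod}, this property is preserved by Riesz transforms and by multiplication by smooth functions of $(q,v)$. The following functions are controlled, uniformly in $\beta$.
\begin{itemize}
\item $\delta^{-|\beta|}\p^2w_\beta$, through the shifted family $(\p^2w_{\beta+\beta'})_{\beta'}$, by \eqref{levels} and the definition of $B$.
\item $(1+|\beta|)\delta^{-|\beta|}f_\beta$, through the shifted family $(f_{\beta+\beta'})_{\beta'}$, by \eqref{Tf} and $|u|\le\delta/2$.
\item $\nabla\omega$, through $h_\beta=v^\beta\nabla\omega$. Here $(\sT\mathbf h)_\beta=(D_v+\dv v)h_\beta$, and \eqref{qr} applies.
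\item $\p^2q^r$, $bZ$, $bZ^2$ and any fixed function in $C_c^\infty$, through the trivial lift.
\end{itemize}
Hence everything in \eqref{list} is controlled, and so is $\p Z$.

By \eqref{comm}, \eqref{Tf} and \eqref{qr}, both $\delta^{-|\beta|}\Box(\sT\mathbf w)_\beta$ and $\Box\p q^r$ are sums of a bounded number of products of some $bZ$ with a controlled function. By \eqref{coef} and \eqref{prod} they have lifts $\mathbf h$ with
\[
\|\mathbf h\|_2\lesssim\fe+\cZ\fa,\qquad\|\sT\mathbf h\|_2\lesssim\fe+\cZ\fb .
\]
Apply \eqref{scalar} to both. The source in the equation for $\nabla\omega$ is $O(\fe+\cZ\fb)$ in $L^6$. Altogether,
\[
B(t)\lesssim\sup_{[0,t]}(1+\cZ)\fa+\int_0^t\big((1+\cZ)^2\fa+\cZ s_6+\cZ B\big),
\]
and Gr\"onwall's inequality gives \eqref{Bb}.
\end{proof}

\subsection{The collapse estimate}
Let $\Gamma$ be large and $t_0\le\Gamma$. Let $\Psi$ be a smooth diffeomorphism equal to the identity for $|y|\ge3/2$. For $t\ge t_0$, let $\mathsf X(t,y)$ be the flow of $u$ with $\mathsf X(t_0)=\Psi$. A dot denotes $\p_t$ at fixed $y$. Put
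\[
F=\nabla_y\mathsf X,\qquad J=\det F,\qquad\mu=J\rho\circ\mathsf X,\qquad m(t)=\min_yJ(t,y),\qquad\mathcal B=\{y:J(t_0,y)\le1/4\}.
\]
We use the following hypotheses.
\begin{enumerate}
\item[(H1)] $\|W(0)\|_{H^9(|x|<5)}<1$. On $[0,t_0]$ we have $|(u,v,q,\Phi)|<\delta/4$, $\|\rho-1\|_6<1$, $\fe<\Gamma$ and $\cZ<1/(1+t_0)$.
\item[(H2)] At time $t_0$ we have $|F|+|\dot F|<\Gamma$, $1/2<\mu<2$ and $\|(F,\dot F,\mu)\|_{C^1}<e^\Gamma$. Moreover $|\mathcal B|<\Gamma^{-2}$, $\dot J<-1/\Gamma$ on $\mathcal B$, and $m(t_0)<\Gamma^{-p_0}$.
\end{enumerate}

\begin{prop}\label{collapse}
There is an absolute constant $p_0\ge20$ such that the following holds for all large $\Gamma$. Let $W$ be a solution on $[0,t_2]$ that satisfies \textup{(H1)}, \textup{(H2)}, and $\fe\le m^{-1/8}$ on $[t_0,t_2]$. Then, on $[t_0,t_2]$,
\begin{equation}\label{boot}
\begin{gathered}
|F|\le2\Gamma,\qquad|\dot F|\le m^{-1/4},\qquad|\dot J-\dot J(t_0)|\le\frac1{2\Gamma},\qquad\frac13\le\mu\le3,\\
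\|\nabla E\|_\infty\le m^{-2},\qquad\cZ\le m^{-3/4},\qquad|(u,v,q,\Phi)|\le\delta/2 .
\end{gathered}
\end{equation}
Furthermore,
\begin{equation}\label{clock}
-C\Gamma^3\le\dot m\le-\frac1{2\Gamma}\quad\text{a.e.},\qquad\rho+|\nabla(u,q,v)|\lesssim m^{-3/4}\quad\text{for }2\le|x|\le4 .
\end{equation}
\end{prop}
\begin{proof}
We assume \eqref{boot} on $[t_0,t]$ and improve each inequality. They hold strictly at $t_0$; for $\nabla E$ this follows from \eqref{log} below. Put $m_0=m(t_0)$. We take $p_0$ so large that each fixed positive power of $m_0$ below beats the accompanying power of $\Gamma$.

\smallskip
\noindent\emph{Step 1: the minimum of the Jacobian.}
On $\mathcal B$ we have $\dot J\le-1/(2\Gamma)$. Since $J>0$, this forces $t-t_0\le2\Gamma m_0$. Also $|\dot J|\lesssim\Gamma^3$, so $J\ge1/8$ off $\mathcal B$. Hence $m$ is attained on $\mathcal B$, and $\mathsf X(t,\mathcal B)\subset\{|x|<2\}$. Since $(\nabla u)\circ\mathsf X=\dot FF^{-1}$, we obtain \eqref{clock}. In particular, for fixed $b>0$,
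\begin{equation}\label{int}
\int_{t_0}^tm^{-1-b}\lesssim\Gamma m(t)^{-b},\qquad\int_{t_0}^tm^{-1+b}\lesssim\Gamma m_0^b .
\end{equation}

\smallskip
\noindent\emph{Step 2: the warm fluid.}
The set $\mathsf X(t,\mathcal B)$ carries mass at most $3\Gamma^{-2}$, and $\rho\le3/m$ on it. Elsewhere $\rho\le24$. Thus
\[
s_2\lesssim\Gamma^{-1}m^{-1/2},\qquad s_6\lesssim m^{-5/6}.
\]
By (H1) and \eqref{int}, $\int_0^t\cZ\le2$, so Proposition \ref{warm} applies. The interval $[0,t_0]$ contributes at most $\Gamma^C$ to \eqref{Ab} and \eqref{Bb}. We get successively
\[
A\lesssim m^{-1/4},\qquad\fa\lesssim\Gamma^{-1}m^{-1/2},\qquad B\lesssim\Gamma^{-1}m^{-5/4}+\Gamma m^{-1}\lesssim\Gamma^{-1}m^{-5/4}.
\]
Then \eqref{Zb} gives $\cZ\lesssim m^{-2/3}+\Gamma^{-1/2}m^{-3/4}$, which improves the bound on $\cZ$.

The quantities $\p_t(q,v,\Phi)$ and $(\p_t+u\cdot\nabla)u$ are $O(\cZ+\fe)$; for $\Phi$, use $\|\p_t\Phi\|_\infty\lesssim\|\p_tE\|_{L^{3,1}}$. By \eqref{int} their time integrals are $O(\Gamma m_0^{1/4})$. This improves the last inequality in \eqref{boot}. Only the localization error changes $\mu$, so $|\dot\mu|\lesssim\Gamma^3\fe$, and the bounds on $\mu$ improve too.

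\smallskip
\noindent\emph{Step 3: the force gradient.}
Let $[\,\cdot\,]$ be the H\"older seminorm of exponent $1/8$, and put $H=1+[\mu]+[F]+m^{9/8}[\dot F]$. We have $\rho\circ\mathsf X=\mu/J$ and $|F^{-1}|\lesssim\Gamma^2/m$. Hence the Schauder estimate and the logarithmic estimate for singular integrals give
\begin{equation}\label{log}
[\nabla E]\lesssim[\Delta\Phi]\lesssim\Gamma^3m^{-17/8}H,\qquad\|\nabla E\|_\infty\lesssim m^{-1}\log(H/m).
\end{equation}
Since $\ddot F=(\nabla E\circ\mathsf X)F$, it follows that $[\ddot F]\le m^{-9/4}H$. Also $[\dot\mu]\le m^{-1}H$. As $m$ decreases, $\dot H\le3m^{-9/8}H$, and so $\log H\lesssim\Gamma m^{-1/8}$. Inserting this in \eqref{log} and integrating, we find
\[
\|\nabla E\|_\infty\lesssim\Gamma m^{-9/8},\qquad|\dot F|\lesssim\Gamma^3m^{-1/8},\qquad|F-F(t_0)|\lesssim\Gamma m_0^{3/4}.
\]
This improves three more inequalities.

\smallskip
\noindent\emph{Step 4: transversality.}
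Only the trace of $\nabla E$ enters the second derivative of the determinant:
\[
\ddot J=D^2\!\det(F)[\dot F,\dot F]+J(\dv E)\circ\mathsf X=D^2\!\det(F)[\dot F,\dot F]+\mu-J\,n\circ\mathsf X .
\]
Thus $|\ddot J|\lesssim\Gamma^3m^{-1/2}$ and $|\dot J-\dot J(t_0)|\lesssim\Gamma^4m_0^{1/2}$. This closes the argument.
\end{proof}

To verify the assumption on $\fe$ we return to the original fields. The next lemma is proved in Appendix \ref{App}.

\begin{lem}\label{ext}
For every $\Gamma_1$ there is $\Gamma_2\ge1$ with the following property. Let $r_1\in\{2,5/2\}$, and let $W$ be a solution on $[t_1,t_2]$. Suppose that at time $t_1$ the physical energy, $\|W\|_{H^9(|x|>r_1)}$ and $\sup_{|x|>r_1}(1/\rho+1/n)$ are at most $\Gamma_1$. Suppose also that $|(u,v,q)|\le\delta$ on $[t_1,t_2]\times\{|x|\le4\}$, and that
\begin{equation}\label{extass}
\int_{t_1}^{t_2}\Big(1+\sup_{2\le|x|\le4}\big(\rho+|\nabla(u,q,v)|\big)\Big)dt\le1/\Gamma_2 .
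\end{equation}
Then $\fe$, $\|W\|_{H^9(|x|>r_1+1/2)}$ and $\sup_{|x|>r_1+1/2}(1/\rho+1/n)$ are at most $\Gamma_2$ on $[t_1,t_2]$.
\end{lem}

\section{Generic blow-up and the lifespan}\label{S7}

We now prove Theorem \ref{main}.

\medskip
\noindent\emph{Step 1: a blow-up criterion.}
Let $W$ satisfy (H1) and (H2). Suppose that for some $t_1\in[t_0,T^*)$ the bounds required at time $t_1$ in Lemma \ref{ext} hold with a constant $\Gamma_1$, and that
\begin{equation}\label{crit}
\fe<m^{-1/8}\ \text{ on }[t_0,t_1],\qquad m(t_1)<(\Gamma\Gamma_2)^{-10}.
\end{equation}
As long as $\fe\le m^{-1/8}$, Proposition \ref{collapse} bounds the integral in \eqref{extass} by $C\Gamma m(t_1)^{1/4}\le1/\Gamma_2$. Lemma \ref{ext} then gives $\fe\le\Gamma_2<m^{-1/8}$ for $t\ge t_1$. By continuity, both results apply up to $T^*$.

By \eqref{clock}, $T^*\le t_0+2\Gamma m(t_0)<t_0+1$. If $m$ stayed bounded away from zero, \eqref{boot} and Lemma \ref{ext} would bound $\|W\|_{W^{1,\infty}}$ on $[0,T^*)$, contrary to Lemma \ref{local}. So $m\to0$, and \eqref{clock} gives $m\sim T^*-t$. Since $\rho\circ\mathsf X=\mu/J$ near the collapse and $\rho$ is bounded elsewhere, \eqref{rate} follows. The functions $u,n,v$ remain bounded by \eqref{boot} and Lemma \ref{ext}.

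\medskip
\noindent\emph{Step 2: the solution $W^\sharp$ blows up.}
We use Proposition \ref{sharp}, with $\Gamma=\ep^{-5}$. The tube has volume $O(h^2)$, and $Z$ does not contain $u$. So (a) and (b) give
\[
\cZ+\|\rho-1\|_6\lesssim\ep^{1+\kappa}+\ell^{-C}h^{1/3}\lesssim\ep^{1+\kappa}
\]
for large $p_1$. Since $T\ep^{1+\kappa}\to0$, this gives the bounds on $\cZ$ and $\rho$ in (H1). The rest of (H1) is immediate from Proposition \ref{sharp}.

Hypothesis (H2) follows from (c), \eqref{w1} and \eqref{w2}. Indeed, $\mathcal B$ lies in the tube, and $\dot J=J(\dv u)\circ\Psi\le-\ep/4$ on it. Since $\la h\to\infty$, there is a point where $\chi_h=1$ and $\la\Theta\in2\pi\mathbb Z$. Hence $m(t_0)\le C\ep^{-2}\ell<\Gamma^{-p_0}$.

By (a), the bounds required in Lemma \ref{ext} hold at $t_1=t_0$ with $r_1=2$ and $\Gamma_1=3$. Also \eqref{crit} holds, because $p_0\ge20$. By Step 1, $W^\sharp$ blows up at a time $T^\sharp\le T+1$. Moreover, $\fe<m^{-1/8}$ on $[t_0,T^\sharp)$. On the same interval, $\|W^\sharp\|_{H^9(|x|>5/2)}$ and the inverse densities on $\{|x|>5/2\}$ stay bounded.

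\medskip
\noindent\emph{Step 3: inserting the vortex into a global solution.}
Let $W^\flat$ be any global solution in $\mathcal X^N$, and let $W^\flat_{x_0}=W^\flat(t,\cdot+x_0)$. Fix $\ep$. The solution $W^\flat$ is bounded in $H^{10}$ on $[0,T^\sharp]$, with densities bounded below. By the end of Step 2 there is a number $\Gamma_1$, \emph{independent of $t_1\in[t_0,T^\sharp)$}, with the following property. For each such $t_1$ and all large $|x_0|$, the field $W^\sharp+W^\flat_{x_0}$ satisfies the bounds required at time $t_1$ in Lemma \ref{ext}, with $r_1=5/2$ and constant $\Gamma_1/2$. Let $\Gamma_2$ correspond to $\Gamma_1$. Fix $t_1$ so close to $T^\sharp$ that \eqref{crit} holds for $W^\sharp$.

Both solutions trace compact subsets of $H^{10}$ on $[0,t_1]$. Therefore $\cR(W^\sharp+W^\flat_{x_0})\to0$ in $C([0,t_1];H^9)$ as $|x_0|\to\infty$. Let $W$ be the solution with datum
\[
W^\sharp(0)+W^\flat_{x_0}(0)+W_1\in\mathcal X^N .
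\]
Let $|x_0|\to\infty$ and $\|W_1\|_{H^N}\to0$. By Lemma \ref{stab}, $W$ exists on $[0,t_1]$, and $W-W^\sharp-W^\flat_{x_0}\to0$ in $H^9$. By the equations, the first two time derivatives of this difference tend to zero in $H^8$ and $H^7$, respectively.

The field $W^\flat_{x_0}$, its potential, and their time derivatives tend to zero locally in space. Keep the same $\Psi$. Then all quantities in (H1), (H2) and \eqref{crit} converge to those of $W^\sharp$, uniformly on $[0,t_1]$. These conditions are strict inequalities. Hence Step 1 applies to $W$ for a fixed large $x_0$ and all sufficiently small $W_1$.

Translating back, we obtain a nonempty open set of data within $C\ep^{1-2\kappa}$ of $W^\flat(0)$ in $H^N$. For these data $T^*\le T+1$ and \eqref{rate} holds. Since $\ep$ is arbitrarily small, (i) follows.

\medskip
\noindent\emph{Step 4: the lifespan.}
For small solutions, \eqref{tame} gives $\frac d{dt}\|W\|_{H^N}\lesssim\|W\|_{H^N}^2$. This is the lower bound in (ii). For the upper bound, take $W^\flat=0$ in Step 3 and define $\ep$ by $C\ep^{1-2\kappa}=\eta$. Then
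\[
T^*\le K\ep^{-1}\log(1/\ep)+1\le\eta^{-1-\beta}
\]
for small $\eta$, provided that $1/(1-2\kappa)<1+\beta$. This proves Theorem \ref{main}. \qed

\medskip
The additional low-frequency norm used in \cite{CTZ} is also small for $W^\sharp(0)$. Indeed, $\|a(0)\|_{\dot H^{-1}}\lesssim\|a(0)\|_{6/5}\lesssim\ep^2L^{5/6}+\ep\lesssim\ep$. This justifies the remark after Theorem \ref{main}.

\appendix
\section{Proof of the exterior estimate}\label{App}

We prove Lemma \ref{ext}. Constants may depend on $\Gamma_1$. Let $c_1$ bound the characteristic speeds on $\{|x|\le4\}$, and put
\[
\zeta=\min\big\{1,\ 4\big(|x|-r_1-c_1(t-t_1)\big)_+\big\},\qquad w=(\rho-1,\nabla u,\nabla a,\nabla v),\qquad\mathcal Y=\sum_{j\le8}\|\zeta^{j+1}\nabla^jw\|_2 .
\]
For large $\Gamma_2$, \eqref{extass} ensures that $\zeta=1$ for $|x|\ge r_1+1/2$. Let $w_\infty(t)$ be the supremum of $|w|$ on $\{\zeta>0\}$. We work on an interval where $\int_{t_1}^tw_\infty\le1$.

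\smallskip
\noindent\emph{Step 1: spatial derivatives.}
Backward trajectories of $u$ and $v$ that start in $\{\zeta>0\}$ remain there. So both densities stay between positive constants on this set. The physical energy then bounds $\|W\|_{L^2(\zeta>0)}$, and it bounds $\|E\|_2$.

The vector $w$ solves a symmetric hyperbolic system whose coefficients are affine in $(u,a,v)$. Its right-hand side is a quadratic form in $w$ plus a linear function of $(w,\nabla E)$. In the weighted energy estimate, the terms in which a derivative falls on $\zeta$ have the favorable sign, by the choice of $c_1$.

Cover $\{\zeta>0\}$ by Whitney cubes of side comparable to $\zeta$. Apply the rescaled Gagliardo--Nirenberg, Moser and interior elliptic inequalities on each cube, and sum the squares. For $i\le j\le8$ this gives
\begin{gather*}
\|\zeta^{j+1}\nabla^iw\,\nabla^{j-i}w\|_2\lesssim w_\infty\mathcal Y,\\
\|\zeta^{j+1}\nabla^{j+1}E\|_2\lesssim\|E\|_2+\sum_{l\le j}\|\zeta^{l+1}\nabla^l(\rho-n)\|_2\lesssim1+\mathcal Y .
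\end{gather*}
Hence $\mathcal Y'\lesssim(1+w_\infty)(1+\mathcal Y)$, and $\mathcal Y\lesssim1$. By Sobolev embedding, $|w|\lesssim1$ for $|x|\ge4$. With \eqref{extass} this gives $\int_{t_1}^tw_\infty\lesssim1/\Gamma_2$. For large $\Gamma_2$ the estimates therefore hold on all of $[t_1,t_2]$.

\smallskip
\noindent\emph{Step 2: time derivatives on the shell.}
We have $\p_t\Phi=-\Delta^{-1}\dv(\rho u-nv)$ and
\[
\p_t(\rho u-nv)=\dv\Big(nv\otimes v-\rho u\otimes u+E\otimes E+\big(n^\gamma-1-\tfrac12|E|^2\big)I\Big)+2nE+\nu nv .
\]
On $\{|x|>3\}$, Step 1 bounds $\rho u-nv$ in $H^8$ and its time derivative in $H^7$. On $\{|x|<4\}$ the mass of $\rho$ is bounded by Gauss's law. There, both expressions are sums of functions bounded in $L^1$ and first derivatives of such functions.

Split them by a cutoff that equals $1$ for $|x|\le13/4$ and vanishes for $|x|\ge7/2$. The kernel of $\Delta^{-1}\dv$ is smooth away from the origin, so $\p_t\Phi$ and $\p_t^2\Phi$ are bounded in $C^5(\Sigma)$. The local equations for $u,a,v$ then bound the remaining terms of $\fe$. \qed

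\begin{thebibliography}{99}
\bibitem{AJ} G. Al\`i and A. J\"ungel, Global smooth solutions to the multi-dimensional hydrodynamic model for two-carrier plasmas, J. Differential Equations 190 (2003).
\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772.
\bibitem{AM} D. G. Andrews and M. E. McIntyre, An exact theory of nonlinear waves on a Lagrangian-mean flow, J. Fluid Mech. 89 (1978).
\bibitem{BKK} J. Bae, Y. Kim and B. Kwon, Delta-shock for the pressureless Euler--Poisson system, arXiv:2407.15669.
\bibitem{BGP} F. Bouchut, F. Golse and C. Pallard, Nonresonant smoothing for coupled wave + transport equations and the Vlasov--Maxwell system, Rev. Mat. Iberoamericana 20 (2004), 865--892.
\bibitem{CTZ} Y.-P. Choi, H. Tang and W. Zou, Global existence and time decay for a bipolar Euler--Poisson system with one pressureless and undamped fluid, arXiv:2609.10959.
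\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force, arXiv:2309.08495.
\bibitem{CC} A. D. D. Craik and W. O. Criminale, Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations, Proc. Roy. Soc. London A 406 (1986).
\bibitem{Daw} J. M. Dawson, Nonlinear electron oscillations in a cold plasma, Phys. Rev. 113 (1959).
\bibitem{ELT} S. Engelberg, H. Liu and E. Tadmor, Critical thresholds in Euler--Poisson equations, Indiana Univ. Math. J. 50 (2001), 109--157.
\bibitem{EJW} L. Ertzbischoff, C. Jurja and K. Widmayer, Global dynamics in the 3D pressureless Euler--Poisson system for ions, arXiv:2606.19177.
\bibitem{FV} S. Friedlander and M. M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, Phys. Rev. Lett. 66 (1991).
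\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).
\bibitem{Guo} Y. Guo, Smooth irrotational flows in the large to the Euler--Poisson system in $\R^{3+1}$, Comm. Math. Phys. 195 (1998).
\bibitem{GIP} Y. Guo, A. D. Ionescu and B. Pausader, Global solutions of the Euler--Maxwell two-fluid system in 3D, Ann. of Math. 183 (2016).
\bibitem{GP} Y. Guo and B. Pausader, Global smooth ion dynamics in the Euler--Poisson system, Comm. Math. Phys. 303 (2011).
\bibitem{IL} A. D. Ionescu and V. Lie, Long term regularity of the one-fluid Euler--Maxwell system in 3D with vorticity, arXiv:1611.03756.
\bibitem{LH} A. Lifschitz and E. Hameiri, Local stability conditions in fluid dynamics, Phys. Fluids A 3 (1991).
\bibitem{MS} V. Maz'ya and T. Shaposhnikova, On pointwise interpolation inequalities for derivatives, Math. Bohem. 124 (1999).
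\bibitem{Nei} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984).
\bibitem{OAI} OpenAI, Finite time blowup for the Euler equation, preprint, 2026.
\bibitem{Ray} Lord Rayleigh, On the dynamics of revolving fluids, Proc. Roy. Soc. London A 93 (1917).
\bibitem{Roz} O. S. Rozanova, On the behavior of multidimensional radially symmetric solutions of the repulsive Euler--Poisson equations, Physica D 443 (2023), 133578.
\bibitem{Sun} C. Sun, Large time existence of Euler--Korteweg equations and two-fluid Euler--Maxwell equations with vorticity, arXiv:2008.08354.
\bibitem{Zh} F. Zheng, Finite-time blowup of the Euler equation without forcing, arXiv:2610.02509.
\end{thebibliography}

\end{document}
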